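\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{{\bf The minimum number of lines in a hypergraph}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The notion of a line extends from the plane to metric spaces, and further to $3$-uniform hypergraphs. In 2006, Chen and Chv\'{a}tal raised the problem of how few lines a hypergraph on $n$ points can have if no line contains all the points. The answer was known to lie between $(2-o(1))\lg n$ and $2^{O(\sqrt{\lg n})}$.

We solve this problem by showing that the minimum has order $(\lg n)^{1/4}\,2^{\sqrt{\lg n}}$. In fact, we determine it up to a factor of $1+o(1)$. The leading coefficient has no limit: it oscillates between $2$ and $3/\sqrt2$.
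\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lines in finite hypergraphs}

Unless they all lie on one line, $n$ points in the Euclidean plane determine at least $n$ lines. De Bruijn and Erd\H{o}s~\cite{deBE48} showed that the reason is combinatorial: what matters is that every two points lie on exactly one line. Chen and Chv\'{a}tal~\cite{CC} asked what is left of the theorem when this property is given up. In a metric space, they called a triple {\em collinear} if one of its three distances is the sum of the other two. More generally, they took an arbitrary $3$-uniform hypergraph on a finite set $X$ of {\em points} and regarded its edges as the collinear triples. In both settings, lines are defined as follows.

\begin{center}
{\em For distinct points $u,v$, the {\em line} $\ol{uv}$ is the set formed by $u$, $v$,\\ and every $w$ for which $\{u,v,w\}$ is a collinear triple.}
\end{center}

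The pair $\{u,v\}$ {\em induces} this line. Many pairs may induce the same line, and one line may be contained in another. A line equal to $X$ is {\em universal}. All our hypergraphs are $3$-uniform, and $\lg$ is the logarithm to base $2$.

Whether a metric space with $n$ points and no universal line must have $n$ lines is an open question; see the survey~\cite{ChvSurvey}. Aboulker, Chen, Huzhang, Kapadia, and Supko~\cite{ACHKS} proved that it has $\Omega(\sqrt n)$ lines, and Huang~\cite{Huang} raised this to $\Omega(n^{2/3})$. For the plane with the $L_1$ metric, Kantor~\cite{Kantor} obtained $\lceil n/2\rceil$ lines.

Hypergraphs can have far fewer lines. For $n\ge3$, let $m(n)$ be the least number of lines in a hypergraph with $n$ points and no universal line. In~\cite{CC} this number is denoted by $m(n,n-1)$, and the following problem is left open.

\begin{center}
{\em What is the order of growth of $m(n)$?}
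\end{center}

Chen and Chv\'{a}tal proved that $\lg n\le m(n)\le 2^{O(\sqrt{\lg n})}$. Aboulker, Bondy, Chen, Chiniforooshan, Chv\'{a}tal, and Miao~\cite{ABCCCM} improved the lower bound to $(2-o(1))\lg n$, and to our knowledge no better bound has been found since. Much stronger bounds hold when certain configurations on four points are forbidden~\cite{BBC}.

We give an asymptotic formula for $m(n)$. It shows that the construction of Chen and Chv\'{a}tal, with suitable parameters, is optimal up to a factor of $1+o(1)$.

\begin{theorem}\label{main}
Let $\theta=\theta(n)$ be the distance from $\sqrt{\lg n}+\frac14\lg\lg n$ to the nearest integer. As $n\to\infty$,
\[
m(n)=\left(2^{\theta}+2^{-\theta}+O\left(\frac{(\lg\lg n)^2}{\sqrt{\lg n}}\right)\right)(\lg n)^{1/4}\;2^{\sqrt{\lg n}}.
\]
\end{theorem}

Along the way we prove an inequality that holds for every $n$.

\begin{theorem}\label{alln}
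If a hypergraph with $n\ge3$ points and $m$ lines has no universal line, then
\[
n\le\sum_{i=0}^{\lfloor\lg(m+1)\rfloor}\binom mi .
\]
In particular, $m\ge 2^{\sqrt{\lg n}}-1$.
\end{theorem}

Here is an outline of the proof. We replace the lines by canonical representatives, chosen to be least in a suitable order, and show that the representatives have to account for all the points. This resembles the argument of Kantor~\cite{Kantor}. Her representatives are pairs, and they account for the points through degrees in a graph. Ours are sets of at most $\lg(m+1)$ points, and degree is replaced by rank. Each representative gives an $n\times n$ matrix whose rows are intersections of a few lines. When there is no universal line, the identity matrix is a linear combination of these matrices, so their ranks add up to at least $n$. This yields Theorem~\ref{alln}. For Theorem~\ref{main} we show that a representative of size $k$ uses up $2^k$ lines, and that its $k$ points essentially have to divide the remaining lines among themselves.

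Our representatives are known in algebraic combinatorics as standard monomials. Expressing the identity matrix as an entrywise polynomial in matrices of low rank is a familiar form of the linear algebra method~\cite{BF}. We also use an observation from~\cite{ABCCCM}, restated below as Lemma~\ref{algebra}.

Until Section~\ref{sec:universal}, we work with a hypergraph on $X$ that has $n$ points, $m$ lines, and no universal line.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Standard sets as representatives of lines}\label{sec:standard}

It is convenient to put $\ol{xx}=X$ for every point $x$. Then $z\in\ol{xy}$ holds exactly when $\{x,y,z\}$ is an edge or has fewer than three elements. So for all $x,y,z\in X$, distinct or not,
\begin{equation}\label{sym}
z\in\ol{xy}\quad\Longleftrightarrow\quad y\in\ol{zx}\quad\Longleftrightarrow\quad x\in\ol{zy}.
\end{equation}
Let $\F=\{\ol{xy}:x,y\in X\}$ and $N=|\F|$. The family $\F$ consists of the lines and the set $X$, so $N=m+1$.

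For $A\subseteq X$, define $\varphi_A:\F\to\mathbb{R}$ by $\varphi_A(F)=1$ if $A\subseteq F$, and $\varphi_A(F)=0$ otherwise. Note that $\varphi_A\varphi_B=\varphi_{A\cup B}$. Number the points $x_1,\dots,x_n$ and let the {\em value} of $A$ be $\val(A)=\sum_{x_i\in A}2^i$. We call $A$ {\em standard} if $\varphi_A$ is not in the linear span of the functions $\varphi_B$ with $\val(B)<\val(A)$. Let $\D$ be the family of standard sets.

A family of sets is a {\em down-set} if it contains all subsets of each of its members. The next lemma is known; see Anstee, R\'{o}nyai, and Sali~\cite{ARS}, or Moran and Rashtchian~\cite{MR}. We include its short proof.

\begin{lemma}\label{standard}
The standard sets have the following properties.
\begin{enumerate}[(a)]
\item The functions $\varphi_A$ with $A\in\D$ form a basis of $\mathbb{R}^{\F}$. In particular, $|\D|=N$.
\item The family $\D$ is a down-set.
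\item If $A\in\D$ and $B\subseteq A$, then $F\cap A=B$ for some $F\in\F$. In particular, $2^{|A|}\le N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $B\subseteq A\subseteq X$, consider the function
\[
\psi_{B,A}=\varphi_B\prod_{v\in A\setminus B}(1-\varphi_{\{v\}})
=\sum_{B\subseteq E\subseteq A}(-1)^{|E\setminus B|}\varphi_E .
\]
It equals $1$ at those $F\in\F$ for which $F\cap A=B$, and $0$ elsewhere.

(a) The functions $\psi_{F,X}$ with $F\in\F$ span $\mathbb{R}^{\F}$, and hence so do the functions $\varphi_E$ with $E\subseteq X$. Discarding from a spanning list every term that is in the span of the earlier terms leaves a basis.

(b) Suppose that $A$ is not standard and $v\notin A$. Write $\varphi_A=\sum_B c_B\varphi_B$, where $\val(B)<\val(A)$ in every term. Multiplying by $\varphi_{\{v\}}$ gives $\varphi_{A\cup\{v\}}=\sum_B c_B\varphi_{B\cup\{v\}}$. Since
\[
\val(B\cup\{v\})\le\val(B)+\val(\{v\})<\val(A\cup\{v\}),
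\]
the set $A\cup\{v\}$ is not standard either.

(c) If there is no such $F$, then $\psi_{B,A}=0$. This puts $\varphi_A$ in the span of the functions $\varphi_E$ with $E\subsetneq A$, so $A$ is not standard.
\end{proof}

We will need to know that few standard sets have size close to $\lg N$. This follows from an inequality of isoperimetric type, which we prove by the usual induction on the cube.

\begin{lemma}\label{downset}
If $\mathcal{E}$ is a nonempty down-set of subsets of $X$ and $p\ge1$ is a real number, then
\[
\sum_{A\in\mathcal{E}}(2^p-1)^{|A|}\le|\mathcal{E}|^p .
\]
\end{lemma}

\begin{proof}
We use induction on $|\mathcal{E}|$. If $\mathcal{E}=\{\emptyset\}$, both sides equal $1$. Otherwise, pick a point $v$ that lies in some member of $\mathcal{E}$ and let
\[
\mathcal{E}_0=\{A\in\mathcal{E}:v\notin A\},\qquad
\mathcal{E}_1=\{A\setminus\{v\}:v\in A\in\mathcal{E}\}.
\]
These are nonempty down-sets and $\mathcal{E}_1\subseteq\mathcal{E}_0$. So $a=|\mathcal{E}_0|$ and $b=|\mathcal{E}_1|$ satisfy $a\ge b\ge1$ and $a+b=|\mathcal{E}|$. By induction, our sum is at most $a^p+(2^p-1)b^p$. The expression $(a+b)^p-a^p$ is nondecreasing in $a$, and it equals $(2^p-1)b^p$ for $a=b$. Hence the sum is at most $(a+b)^p$.
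\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The standard sets account for all the points}\label{sec:identity}

For $A\subseteq X$, let $T_A$ be the real matrix with rows and columns indexed by $X$ and with entries
\[
T_A(x,y)=\varphi_A(\ol{xy}).
\]
We view its rows as functions on $X$, and write $\one_F$ for the indicator function of a set $F\subseteq X$. By~(\ref{sym}), we have $A\subseteq\ol{xy}$ if and only if $y\in\ol{zx}$ for every $z\in A$. Therefore
\begin{equation}\label{row}
\mbox{row $x$ of $T_A$ is the function }\ \prod_{z\in A}\one_{\ol{zx}}.
\end{equation}
In particular, $T_A$ has at most $N^{|A|}$ distinct rows, and so
\begin{equation}\label{trivial}
\rank T_A\le N^{|A|}.
\end{equation}

The absence of a universal line enters through the following lemma.

\begin{lemma}\label{identity}
The $n\times n$ identity matrix is a linear combination of the matrices $T_A$ with $A\in\D$. Consequently,
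\[
n\le\sum_{A\in\D}\rank T_A .
\]
\end{lemma}

\begin{proof}
Let $h:\F\to\mathbb{R}$ be equal to $1$ at $X$ and to $0$ at all other members of $\F$. By Lemma~\ref{standard}(a), we can write $h=\sum_{A\in\D}c_A\varphi_A$. The $(x,y)$ entry of $\sum_{A\in\D}c_AT_A$ is then $h(\ol{xy})$. Since no line is universal, $\ol{xy}=X$ holds if and only if $x=y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alln}.]
Let $K=\lfloor\lg(m+1)\rfloor$. By Lemma~\ref{standard}(c), a standard set $A$ has at most $K$ points. By~(\ref{row}), each row of $T_A$ is the indicator function of an intersection of at most $K$ lines, the empty intersection being $X$. By Lemma~\ref{identity}, these functions span $\mathbb{R}^X$. There are at most $\sum_{i\le K}\binom mi$ of them, which gives the first claim. This sum is at most $(m+1)^K$, so $\lg n\le(\lg(m+1))^2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The rank comes (mostly) from private lines}\label{sec:private}

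Throughout this section, $A$ is a fixed standard set with $k\ge1$ points. Our aim is to improve on~(\ref{trivial}).

For $z\in A$, let $\F_z=\{\ol{zy}:y\in X\}$, and let $W_z$ be the vector space of all functions $g:X\to\mathbb{R}$ such that $g(y)=g(y')$ whenever $\ol{zy}=\ol{zy'}$. The last assertion of the next lemma is a restatement of \cite[Lemma~2]{ABCCCM}.

\begin{lemma}\label{algebra}
The space $W_z$ has dimension at most $N$ and is closed under pointwise products. It contains $\one_F$ for every $F\in\F_z$.
\end{lemma}

\begin{proof}
The dimension is $|\F_z|$, and closure under products is clear. If $F=\ol{zx}$, then by~(\ref{sym}) we have $y\in F$ if and only if $x\in\ol{zy}$. So $\one_F(y)$ depends only on $\ol{zy}$.
\end{proof}

We now make a second selection of representatives. For each $B\subseteq A$, take the set of least value among all $F\in\F$ with $F\cap A=B$, and call it {\em special}. By Lemma~\ref{standard}(c), there are exactly $2^k$ special sets. For $z\in A$, a member of $\F_z$ is {\em private to $z$} if it is not special and does not belong to $\F_w$ for any $w\in A\setminus\{z\}$. Let $p_z$ be the number of sets private to $z$. No set is private to two points, so
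\begin{equation}\label{budget}
\sum_{z\in A}p_z\le N-2^k .
\end{equation}

For each $x\in X$, we record the coincidences among lines in a directed graph $G_x$ with vertex set $A$. If $z\in A$ and $\ol{zx}\in\F_w$ for some $w\in A\setminus\{z\}$, we draw an arrow from $z$ to the first such $w$ in the numbering of $X$. So $G_x$ has no loops, and at most one arrow starts in each vertex. If $z$ is isolated in $G_x$, then $\ol{zx}$ is either special or private to $z$. The other vertices are handled by the following lemma.

\begin{lemma}\label{centers}
Let $U$ be the set of non-isolated vertices of $G_x$. There is a set $C\subseteq U$ with $|C|\le\frac23|U|$ such that every vertex of $U\setminus C$ sends an arrow into $C$.
\end{lemma}

\begin{proof}
It is enough to treat one connected component, with $r\ge2$ vertices. It has $r-1$ or $r$ arrows. In the second case an arrow starts in every vertex, so there is a directed cycle, and we delete one arrow of this cycle. In both cases we now have a tree with exactly one vertex in which no arrow starts. Call this vertex the root. All the arrows point towards it.

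Let $C_0$ consist of the vertices at even distance from the root, and let $C_1$ consist of the root and the vertices at odd distance from it. For $i=0,1$, every vertex outside $C_i$ sends an arrow into $C_i$. Since $|C_0|+|C_1|=r+1$, the smaller of the two sets has at most $\lfloor(r+1)/2\rfloor\le2r/3$ vertices.
\end{proof}

\begin{lemma}\label{rank}
If $A$ is a standard set with $k\ge1$ points, then
\[
\rank T_A\le\left(\frac{N-2^k}{k}+3N^{3/4}\right)^k .
\]
\end{lemma}

\begin{proof}
For each $x\in X$, we partition $A$ into four sets, some of which may be empty:
\begin{itemize}
\item a set $C$ provided by Lemma~\ref{centers};
\item the set $D$ of the remaining non-isolated vertices of $G_x$;
\item the set $S$ of isolated vertices $z$ for which $\ol{zx}$ is special;
\item the set $P$ of isolated vertices $z$ for which $\ol{zx}$ is private to $z$.
\end{itemize}
Call $(C,D,S,P)$ the {\em type} of $x$. Fix a type that occurs, and put $u=|C|+|D|$ and $s=|S|$. We claim that the rows of $T_A$ indexed by the points of this type span a space of dimension at most
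\begin{equation}\label{type}
N^{3(u+s)/4}\prod_{z\in P}p_z .
\end{equation}

Let $x$ have this type. For $w\in C$, let $g_w$ be the product of $\one_{\ol{wx}}$ and of all the functions $\one_{\ol{zx}}$ such that $z\in D$ and the arrow of $G_x$ from $z$ ends in $w$. All the sets involved belong to $\F_w$, so $g_w\in W_w$ by Lemma~\ref{algebra}. By~(\ref{row}), row $x$ equals
\begin{equation}\label{factors}
\Bigl(\prod_{w\in C}g_w\Bigr)\cdot\Bigl(\prod_{z\in S\cup P}\one_{\ol{zx}}\Bigr).
\end{equation}
Fix a basis of each $W_w$. The first factor of~(\ref{factors}) is a linear combination of the products that take one basis element for each $w\in C$. So it lies in a space that does not depend on $x$ and has dimension at most $N^{|C|}\le N^{2u/3}$.

Next we count the possibilities for the second factor. The sets $\ol{zx}$ with $z\in P$ can be chosen in at most $\prod_{z\in P}p_z$ ways. Suppose that they are given. For $z\in S$, the set $\ol{zx}$ is special, so it is determined by its intersection with $A$. This intersection contains $z$. For the other points $w\in A$, recall from~(\ref{sym}) that $w\in\ol{zx}$ if and only if $z\in\ol{wx}$. There are three cases.
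\begin{itemize}
\item If $w\in P$, then $\ol{wx}$ is given, so we already know whether $w\in\ol{zx}$.
\item If $w\in S$, then one binary choice settles both $(z,w)$ and $(w,z)$. There are $\binom s2$ such choices.
\item If $w\in C\cup D$, we make one binary choice for the pair $(z,w)$. There are $su$ such choices.
\end{itemize}
Thus the second factor takes at most $2^{su+s^2/2}\prod_{z\in P}p_z$ values. We have
\[
(s+u)\left(\frac{3s}4+\frac u{12}\right)-\left(su+\frac{s^2}2\right)=\frac{2s^2+(s-u)^2}{12}\ge0 ,
\]
and $2^{s+u}\le2^k\le N$. Hence $2^{su+s^2/2}\le N^{3s/4+u/12}$. Multiplying the number of values of the second factor by $N^{2u/3}$, we get the bound~(\ref{type}).

Finally, add up~(\ref{type}) over all ordered partitions $(C,D,S,P)$ of $A$. This gives
\[
\rank T_A\le\prod_{z\in A}\bigl(p_z+3N^{3/4}\bigr).
\]
The lemma follows from~(\ref{budget}) and the inequality between the arithmetic and geometric means.
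\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{How many lines does the construction have?}\label{sec:construction}

The following construction is due to Chen and Chv\'{a}tal~\cite{CC}.

\begin{lemma}\label{construction}
If $2\le k\le n-2$, then $m(n)\le2^k+k\lceil n^{1/k}\rceil$.
\end{lemma}

\begin{proof}
Let $a=\lceil n^{1/k}\rceil$ and $I=\{1,\dots,k\}$, and let $Y$ be a set of $n-k$ words of length $k$ over an alphabet with $a$ letters. The points are the elements of $I\cup Y$. The edges are the triples inside $I$, the triples inside $Y$, and the triples $\{i,u,v\}$ with $i\in I$, $u,v\in Y$ and $u_i=v_i$.

Two points of $I$ induce the line $I$. Points $i\in I$ and $u\in Y$ induce the line $\{i\}\cup\{v\in Y:v_i=u_i\}$, and there are at most $ka$ such lines. Distinct $u,v\in Y$ induce the line $Y\cup\{i\in I:u_i=v_i\}$, and there are at most $2^k-1$ such lines. None of these lines is universal.
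\end{proof}

Accordingly, let $M$ be the minimum of $2^k+kn^{1/k}$ over all positive integers $k$. From now on, $n$ is large and we write
\[
t=\sqrt{\lg n},\qquad Q=\sqrt t\,2^t,\qquad \eta=\frac{(\lg t)^2}{t}.
\]
The number $\theta$ of Theorem~\ref{main} is the distance from $\kappa=t+\frac12\lg t$ to the nearest integer.

\begin{lemma}\label{estimate}
We have $M=(2^\theta+2^{-\theta}+O(\eta))\,Q$ and $m(n)\le M+O(t)$.
\end{lemma}

\begin{proof}
First let $k=\kappa+\delta$ be a real number with $|\delta|\le2$. Then $2^k=2^\delta Q$. With $d=k-t=O(\lg t)$, we have $\lg(n^{1/k})=t^2/k=t-d+d^2/k$, and so
\[
kn^{1/k}=(1+d/t)\,2^{d^2/k}\cdot t\,2^{t-d}=(1+O(\eta))\,2^{-\delta}Q .
\]
The function $2^\delta+2^{-\delta}$ increases with $|\delta|$. So the minimum of $2^k+kn^{1/k}$ over the integers in this range is $(2^\theta+2^{-\theta}+O(\eta))Q$, which is less than $3Q$.

The other integers give larger values. If $k>\kappa+2$, then $2^k>4Q$. The function $kn^{1/k}$ decreases for $0<k\le\ln n$, so $kn^{1/k}\ge(4-o(1))Q$ whenever $1\le k<\kappa-2$. This proves the first claim. For the second, apply Lemma~\ref{construction} to the integer $k$ at which the minimum is attained.
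\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Adding up the ranks}\label{sec:counting}

\begin{proof}[Proof of Theorem~\ref{main}.]
Put $\varepsilon=10\eta$. By Lemma~\ref{estimate}, it is enough to show that $N>(1-\varepsilon)M$ when $n$ is large. Suppose that $N\le(1-\varepsilon)M$. Then $N\le3Q\le t\,2^t$. By Lemma~\ref{standard}(c), every standard set has at most $t+\lg t$ points. Call a standard set {\em small} if it has at most $t-2\lg t$ points, and {\em large} otherwise.

There are at most $N$ small sets. By~(\ref{trivial}),
\begin{equation}\label{small}
\sum_{A\text{ small}}\rank T_A\le N^{t-2\lg t+1}\le2^{(t+\lg t)(t-\lg t)}=n\,2^{-(\lg t)^2}.
\end{equation}

To count the large sets, apply Lemma~\ref{downset} to the down-set $\D$ with $p=\lg t$. We have $2^p-1=t-1$ and $|\D|^p=t^{\lg N}\le t^{t+\lg t}$. So the number of large sets is at most
\begin{equation}\label{number}
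\frac{t^{t+\lg t}}{(t-1)^{t-2\lg t}}\le t^{3\lg t}\left(\frac t{t-1}\right)^{t}\le4\cdot2^{3(\lg t)^2}.
\end{equation}

Now let $A$ be a large set with $k$ points. By the definition of $M$,
\[
\frac{N-2^k}{k}\le(1-\varepsilon)\,\frac{M-2^k}{k}\le(1-\varepsilon)\,n^{1/k}.
\]
Since $k\le t+\lg t$, we also have $n^{1/k}\ge2^{t-\lg t}=2^t/t$. For large $n$, this gives
\[
3N^{3/4}\le3(t\,2^t)^{3/4}\le\frac\varepsilon2\,n^{1/k}.
\]
Moreover, $k>t-2\lg t\ge4t/5$. Lemma~\ref{rank} now yields
\begin{equation}\label{large}
\rank T_A\le(1-\varepsilon/2)^k\,n\le n\,e^{-\varepsilon k/2}\le n\,2^{-4(\lg t)^2}.
\end{equation}

Combining Lemma~\ref{identity} with~(\ref{small}), (\ref{number}) and~(\ref{large}), we obtain
\[
n\le\sum_{A\in\D}\rank T_A\le5n\,2^{-(\lg t)^2},
\]
which is false for large $n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hypergraphs with a universal line}\label{sec:universal}

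A hypergraph with a universal line may have no other line, as happens when every triple is an edge. Still, the lower bound survives in the following form.

\begin{theorem}\label{main2}
Suppose that a finite hypergraph contains $n$ points such that no two of them induce a universal line. Then it has at least $(1-o(1))\,m(n)$ lines, where the $o(1)$ term depends only on $n$.
\end{theorem}

\begin{proof}
Define $\F$, $N$, $\D$ and the matrices $T_A$ for the whole hypergraph as before. The number of lines is now $N-1$ or $N$. The bound~(\ref{trivial}) and the lemmas of Sections~\ref{sec:standard} and~\ref{sec:private} hold in every finite hypergraph, and they do not involve the number of points. In the proof of Lemma~\ref{identity}, the matrix $\sum_{A\in\D}c_AT_A$ still has entries $h(\ol{xy})$, so its restriction to the $n$ given points is an identity matrix. Hence $n\le\sum_{A\in\D}\rank T_A$, and the computation in Section~\ref{sec:counting} gives $N>(1-\varepsilon)M$. The theorem follows from Lemma~\ref{estimate}.
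\end{proof}

\end{document}
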